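\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\cav}{\operatorname{cav}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}

\begin{document}

\title{\bf Information Design in Cheap Talk with Many States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A sender chooses an experiment in public, learns its result in private, and advises a receiver by cheap talk. Lyu and Suen (2022) find the sender's best equilibrium when there are two states. We solve the problem for any numbers $n$ of states and $m$ of actions, with matching lower bounds. With two states, the sender's value is the largest fixed point of a capped concave envelope, and computing it takes $\Theta(m\log m)$ operations. With three states the value can be irrational. For each fixed $n$ it is computable in polynomial time with exponent $O(n^2)$, and this order is optimal under the Exponential Time Hypothesis. When $n$ is unrestricted, deciding whether the sender gains from communication is complete for the existential theory of the reals, even with 34 actions. We also show that canonical cheap talk is NP-hard with 29 actions, which answers a question of Babichenko, Talgam-Cohen, Xu and Zabarnyi.

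\medskip
\noindent\textit{Keywords}: cheap talk, information acquisition, concave envelope, computational complexity

\medskip
\noindent\textit{JEL Classification}: C72, D82, D83
\end{abstract}

\section{Introduction}

Since \citet{CS}, the theory of cheap talk has asked how much a biased adviser can credibly tell a decision maker. An adviser can often affect the answer by choosing what to find out. An auditor agrees on the scope of a review before carrying it out, and a consultant announces the design of a survey before seeing the responses. The client knows what was investigated, but has only the adviser's word for what was found.

\citet{LS} model this situation with arbitrary state-dependent preferences. Their main theorem says that, when there are two states, a finite search finds the sender's highest equilibrium payoff. The search runs over pairs of beliefs at which the receiver changes her action, so with $m$ actions it examines on the order of $m^2$ pairs. We remove the restriction to two states and determine how much computation the problem requires.

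Section \ref{s:design} gives the positive results. With two states, the sender's incentive constraints amount to a cap on the prior expected payoff of each response he induces. His value is therefore the largest fixed point of a capped concave envelope. This formula needs no case distinction between pure and mixed responses. It can be evaluated in $O(m\log m)$ operations, and no method is faster (Theorem \ref{t:two}). With three states, a game with integer payoffs can have an irrational value, so a search based on rational formulas cannot succeed. For any number $n$ of states we give an exact algorithm whose running time is polynomial with exponent $O(n^2)$ (Theorem \ref{t:alg}).

Section \ref{s:limits} shows that this is the most one can expect. Under the Exponential Time Hypothesis, the exponent must be of order $n^2$ (Theorem \ref{t:eth}). Bounding the number of actions does not help. With 34 actions, deciding whether the sender can beat babbling is as hard as deciding whether a system of polynomial equations has a real solution, and so is any nontrivial approximation of his value (Theorem \ref{t:er}). Three actions are still tractable. Section \ref{s:canonical} turns to the canonical game, in which the sender knows the state, and proves that it is NP-hard with 29 actions (Theorem \ref{t:can}).

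\medskip
\noindent\textbf{\emph{Related literature.}}
The closest paper is \citet{LS}. We take from it the model, the reduction to truthful equilibria with at most $n$ messages, and the role of boundary beliefs. \citet{Iv} and \citet{KL} study the public choice of an adviser's information when the state is one-dimensional. \citet{AGT} give an $O(n\log n)$ algorithm for choosing the sender's information when the receiver has two actions.

Our formula for two states combines the concave envelope of \citet{KG} with an idea of \citet{LR}: fix a target payoff, and ask whether it can be secured. When the sender's preferences are state-independent, it reduces to their quasiconcave envelope.

On the computational side, Bayesian persuasion with explicitly listed payoffs is a linear program \citep[see][]{DX}. \citet{BTXZ} study the canonical game. They show that its decision problem is in NP, and that approximating the sender's value within a certain constant is NP-hard when states and actions are both numerous. They give polynomial algorithms for a fixed number of states and for two actions, and ask whether one exists for every fixed number of actions. Theorem \ref{t:can} says that none does unless P${}={}$NP. Theorem \ref{t:alg} is the counterpart in the present model of their result for a fixed number of states. Its proof uses standard tools, and the main work lies in the lower bounds. Those draw on a grouping of \textsc{Subset Sum} familiar from work on $k$-SUM \citep{PW}, and on a normal form for polynomial systems due to \citet{AAM}.

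\section{The Model}

There is a set $\Theta$ of $n$ states, a prior $\mu_0$ with full support, and a set $A$ of $m$ actions. The sender's and receiver's utilities are $u_S(a,\theta)$ and $u_R(a,\theta)$, with no restrictions. The sender publicly picks an experiment with finitely many outcomes, privately observes the outcome, and sends a costless message. The receiver then acts. We look for the experiment and the perfect Bayesian equilibrium that are best for the sender.

Extend the utilities bilinearly to mixed actions $\alpha\in\Delta A$ and vectors $x\in\R_+^\Theta$. Write $|x|=\sum_\theta x(\theta)$, and let $A_R(x)$ be the set of actions that maximize $u_R(a,x)$. A \emph{scheme} is a finite list of \emph{messages} $(x_i,\alpha_i)$ with $x_i\neq0$ and $\sum_i x_i=\mu_0$. Here $x_i(\theta)$ is the probability that the state is $\theta$ and message $i$ is sent, and $\alpha_i$ is the receiver's response. Message $i$ \emph{contains} $\theta$ if $x_i(\theta)>0$. The scheme is \emph{incentive compatible} if
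\begin{align}
\operatorname{supp}\alpha_i&\subseteq A_R(x_i) &&\text{for all } i, \tag{R}\label{R}\\
u_S(\alpha_i,x_i)&\ge u_S(\alpha_j,x_i) &&\text{for all } i,j. \tag{S}\label{S}
\end{align}
Its payoff is $W=\sum_i u_S(\alpha_i,x_i)$.

Equilibrium payoffs are exactly the payoffs of incentive compatible schemes \citep[Lemma 1]{LS}. In one direction, \eqref{S} is the sum of the constraints of the sender types who use message $i$. In the other, the sender runs the experiment whose outcome is $i$ and reports it truthfully, while the receiver reads unused messages as message 1. Let $W^*(\mu_0)$ be the highest such payoff. The best babbling payoff is $\overline v(\mu_0)=\max_{a\in A_R(\mu_0)}u_S(a,\mu_0)$.

\begin{lemma}\label{l:small}
The payoff $W^*(\mu_0)$ is attained by an incentive compatible scheme with at most $n$ messages, in which each response mixes at most $n$ actions.
\end{lemma}

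\begin{proof}
Take an incentive compatible scheme. Replace each $x_i$ by $\lambda_ix_i$, where $\lambda_i\ge0$ and $\sum_i\lambda_ix_i=\mu_0$, and delete the messages with $\lambda_i=0$. This preserves \eqref{R} and \eqref{S}. Maximizing the payoff over $\lambda$ is a bounded linear program with $n$ equations, so some solution has at most $n$ positive entries.

Next, for each $i$ in turn, replace $\alpha_i$ by a maximizer of $u_S(\alpha,x_i)$ over those $\alpha\in\Delta A_R(x_i)$ that leave $u_S(\alpha,x_j)$ unchanged for all $j\ne i$. This preserves incentive compatibility and does not lower the payoff. The program has at most $n$ equations, so some maximizer mixes at most $n$ actions.

Finally, a shorter scheme can be lengthened to $n$ messages by splitting a message into proportional parts. The lists of length $n$ that sum to $\mu_0$ and satisfy \eqref{R} and \eqref{S}, with $x_i=0$ allowed, form a compact set, and zero messages can be deleted. Hence the maximum is attained.
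\end{proof}

Theorem \ref{t:two} counts arithmetic operations and comparisons on real numbers. In all other statements about running time, the data are rational and $L$ is their total length in bits.

\section{Optimal Information Design}\label{s:design}

\subsection{Two states}

The following observation restates the slope condition of \citet[Lemma 2]{LS} in a form that treats the two messages separately.

\begin{lemma}\label{l:cap}
A scheme with payoff $W$ that satisfies \eqref{S} has $u_S(\alpha_j,\mu_0)\le W$ for all $j$. For schemes with at most two messages, these inequalities are equivalent to \eqref{S}.
\end{lemma}

\begin{proof}
We have $W-u_S(\alpha_j,\mu_0)=\sum_{i\ne j}[u_S(\alpha_i,x_i)-u_S(\alpha_j,x_i)]$. With two messages the sum has one term.
\end{proof}

Let $\Theta=\{0,1\}$, and identify a belief with the probability $\mu$ of state 1. For $t\in\R$ define the \emph{capped value function}
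\[
v_t(\mu)=\max\{u_S(\alpha,\mu):\ \alpha\in\Delta A_R(\mu),\ u_S(\alpha,\mu_0)\le t\},
\]
with $\max\emptyset=-\infty$. Its concave envelope at the prior, $\cav v_t(\mu_0)$, is the supremum of the mean of $v_t$ over finitely supported distributions of beliefs with mean $\mu_0$. The set $B$ of \emph{boundary beliefs} consists of $0$, $1$ and the kinks of $\max_a u_R(a,\cdot)$.

\begin{proposition}\label{p:fix}
With two states,
\[
W^*(\mu_0)=\max\{t:\ \cav v_t(\mu_0)\ge t\},
\]
and this number is the largest fixed point of $t\mapsto\cav v_t(\mu_0)$. Whenever $\cav v_t(\mu_0)$ is finite, it is attained on at most two boundary beliefs.
\end{proposition}

\begin{proof}
If $\mu$ lies strictly between consecutive boundary beliefs $b<b'$, then $A_R(\mu)\subseteq A_R(b)\cap A_R(b')$. Since $u_S(\alpha,\cdot)$ is affine, splitting $\mu$ into $b$ and $b'$ does not lower the mean of $v_t$. Thus $\cav v_t(\mu_0)$ is the value of a linear program over distributions on $B$ with mean $\mu_0$. If it is finite, some solution uses at most two points.

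By Lemma \ref{l:cap}, every response in an optimal scheme obeys the cap $t=W^*(\mu_0)$. So $\cav v_t(\mu_0)\ge t$ for this $t$. Conversely, suppose $\cav v_t(\mu_0)\ge t$. The one or two beliefs just found, together with responses attaining $v_t$, form a scheme that satisfies \eqref{R}. Its payoff is $\cav v_t(\mu_0)\ge t\ge u_S(\alpha_j,\mu_0)$, so it is incentive compatible by Lemma \ref{l:cap}. Hence $t\le\cav v_t(\mu_0)\le W^*(\mu_0)$. Both assertions about $W^*$ follow.
\end{proof}

For $b<\mu_0<b'$, the chord of $v_t$ from $b$ to $b'$ has height at least $t$ at $\mu_0$ if and only if
\[
\frac{v_t(b)-t}{\mu_0-b}+\frac{v_t(b')-t}{b'-\mu_0}\ge0 .
\]
The two terms can be maximized separately, so no search over pairs is needed.

\medskip
\noindent\textbf{\emph{Algorithm 1:}}
\begin{enumerate}
\item Compute $B$ and the sets $A_R(b)$ for $b\in B$.
\item For each $b\in B\setminus\{\mu_0\}$, compute the piecewise affine function $t\mapsto v_t(b)$.
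\item Compute the upper envelopes
\[
\Lambda^-(t)=\max_{b\in B,\ b<\mu_0}\frac{v_t(b)-t}{\mu_0-b},\qquad
\Lambda^+(t)=\max_{b\in B,\ b>\mu_0}\frac{v_t(b)-t}{b-\mu_0}.
\]
\item Find the largest $t$ with $\Lambda^-(t)+\Lambda^+(t)\ge0$. If it exists and exceeds $\overline v(\mu_0)$, return it with the two maximizing beliefs and their responses. Otherwise return babbling.
\end{enumerate}

\begin{theorem}\label{t:two}
With two states, Algorithm 1 finds $W^*(\mu_0)$ and an optimal scheme in $O(m\log m)$ operations. Every algebraic computation tree that decides whether $W^*(\mu_0)>\overline v(\mu_0)$ needs $\Omega(m\log m)$ operations, even if the actions are given in the receiver's order.
\end{theorem}

The proof is in the Appendix.

\subsection{Three states}

With a third state, the optimal beliefs can depend on the sender's payoffs continuously and irrationally.

\medskip
\noindent\textbf{\emph{An example.}} The prior on $\Theta=\{1,2,3\}$ is uniform. Payoffs, listed state by state, are
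\[
\begin{array}{c|cccc}
 & a & b & b' & c\\ \hline
u_S & (0,0,0) & (1,1,0) & (0,0,-2) & (-1,0,1)\\
u_R & (0,0,0) & (-1,0,-1) & (-1,0,-1) & (-1,-1,0)
\end{array}
\]

\begin{proposition}\label{p:irr}
In this game $W^*(\mu_0)=(5-2\sqrt2)/6$.
\end{proposition}

\begin{proof}
Multiply all probabilities by 3. The receiver plays $a$ unless she is sure of state 2, when she may also play $b$ and $b'$, or sure of state 3, when she may also play $c$. Let $x=(1,s,z)$ be the sum of the messages that contain state 1. These messages pay zero, so \eqref{S} gives $u_S(\alpha_j,x)\le0$ for all $j$.

Suppose a message reveals state 2 and induces $b$ and $b'$ with probabilities $\beta$ and $\beta'$. Then $\beta(1+s)\le2z\beta'\le2z(1-\beta)$, so $\beta\le2z/(1+2z)$. The sender gets $\beta$ at this message. State 3 is revealed with mass at most $1-z$ and then pays at most 1. With $r=1+2z$,
\[
3W\le\frac{2z}{1+2z}+1-z=\frac52-\frac1r-\frac r2\le\frac52-\sqrt2 .
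\]

For equality, let $z=(\sqrt2-1)/2$ and $\beta=2z/(1+2z)$. Use the messages $(1,0,z)$, $(0,1,0)$ and $(0,0,1-z)$, with responses $a$, $\beta b+(1-\beta)b'$ and $c$. At the first message the three responses give the sender $0$, $0$ and $z-1$. Per unit of mass, they give $0,\beta,0$ at the second and $0,-2(1-\beta),1$ at the third. So \eqref{S} holds.
\end{proof}

The sender pools some of state 3 with state 1 to make the response to state 2 less tempting. The optimal amount equates a marginal cost with a marginal benefit.

\subsection{Any finite number of states}

Once the supports of the responses are fixed, Lemma \ref{l:small} leaves a quadratic program whose dimension does not depend on $m$.

\medskip
\noindent\textbf{\emph{Algorithm 2:}}
\begin{enumerate}
\item List all tuples $(A_1,\dots,A_n)$ of nonempty subsets of $A$ of size at most $n$.
\item For each tuple, maximize $\sum_i u_S(\alpha_i,x_i)$ over $x_i\in\R_+^\Theta$ and $\alpha_i\in\Delta A_i$. The constraints are $\sum_ix_i=\mu_0$, \eqref{S}, and $u_R(a,x_i)\ge u_R(a',x_i)$ for all $i$, $a\in A_i$ and $a'\in A$.
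\item Return the best solution found, with zero messages deleted.
\end{enumerate}

\begin{theorem}\label{t:alg}
For any finite state space, Algorithm 2 finds $W^*(\mu_0)$ and an optimal scheme exactly, as real algebraic numbers, in time $(nm)^{O(n^2)}L^{O(1)}$.
\end{theorem}

\begin{proof}
Every feasible point yields an incentive compatible scheme. By Lemma \ref{l:small} and its proof, some feasible point yields an optimal one. There are at most $m^{n^2}$ tuples. Each program has a compact feasible set, at most $2n^2$ variables, and $O(n^2m)$ constraints of degree at most two.

A polynomial can be maximized exactly over a compact set defined by $s$ polynomial conditions in $k$ variables, with a maximizer, in time $(sd)^{O(k)}\tau^{O(1)}$. Here $d\ge2$ bounds the degrees and $\tau$ bounds the bit lengths of the integer coefficients \citep[Section 14.2]{BPR}. The resulting algebraic numbers have degree $d^{O(k)}$ and bit length $\tau d^{O(k)}$, so they can be compared within the same bound.
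\end{proof}

\section{Limits to Computation}\label{s:limits}

The remaining lower bounds use games of one kind. Fix a rational $\eta\in(0,1)$.

\begin{definition}
\textnormal{In a \emph{veto game}, each action is \emph{idle} or \emph{live}. Idle actions give the sender 0. A live action $a$ gives him $1+\varepsilon\varphi_a(\theta)$, where the numbers $\varphi_a(\theta)$ are given and $\varepsilon=\eta/(1+\max|\varphi|)$.}
\end{definition}

The sender's payoffs thus lie in $[0,1+\eta]$. Let $\rho(\alpha)$ be the probability that $\alpha$ puts on live actions. Let $\varphi_\alpha$ be the mean of $\varphi_a$ under $\alpha$, conditional on $a$ being live, and extend it linearly to vectors $x$. Then
\[
u_S(\alpha,x)=\rho(\alpha)\bigl(|x|+\varepsilon\varphi_\alpha(x)\bigr).
\]

\begin{lemma}\label{l:veto}
Consider a veto game.
\begin{enumerate}
\item[(a)] If an incentive compatible scheme has positive payoff, then $\rho(\alpha_i)>0$ for all $i$.
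\item[(b)] If a scheme satisfies \eqref{R}, uses only live actions, and has $\varphi_{\alpha_j}(x_i)\le0=\varphi_{\alpha_i}(x_i)$ for all $i,j$, then it is incentive compatible with payoff 1.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), some response has $\rho>0$ and so pays a positive amount in every state. By \eqref{S}, every message must pay a positive amount. Part (b) follows from the displayed formula.
\end{proof}

\subsection{Few states and many actions}

The Exponential Time Hypothesis (ETH) says that for some $\delta>0$, 3-SAT with $k$ variables cannot be decided in time $O(2^{\delta k})$. For fixed $n$, Algorithm 2 runs in time $L^{O(n^2)}$. One might hope for an exponent linear in $n$, the dimension of the space of beliefs. The next result rules this out.

\begin{theorem}\label{t:eth}
Assume ETH. There is $\gamma>0$ such that, for every sufficiently large fixed $n$, no algorithm decides in time $O(L^{\gamma n^2})$ whether $W^*(\mu_0)>\overline v(\mu_0)$ in games with $n$ states. This holds even for veto games in which $\overline v(\mu_0)=0$ and $W^*(\mu_0)$ is either $0$ or at least $1$.
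\end{theorem}

The proof, in the Appendix, uses about $6d$ states to force $d$ messages, after each of which the receiver mixes $d$ actions. Each of these $d^2$ actions selects a number from its own list. The sender's incentive constraints can be met only if the selected numbers add up to a target.

\subsection{Many states and few actions}

The class $\ER$ consists of the problems that reduce in polynomial time to deciding whether a system of integer polynomial equations and inequalities has a real solution. It contains NP.

\begin{theorem}\label{t:er}
Deciding whether $W^*(\mu_0)>\overline v(\mu_0)$ is $\ER$-complete. So is deciding whether $W^*(\mu_0)$ reaches a given rational number. Moreover, among veto games with 34 actions and $\overline v(\mu_0)=0$, it is $\ER$-hard to distinguish $W^*(\mu_0)=0$ from $W^*(\mu_0)\ge1$.
\end{theorem}

As $\eta$ is arbitrary, the gap is almost the whole range of payoffs. It is therefore $\ER$-hard to approximate $W^*$ within any multiplicative factor, or within any fixed fraction below one half of that range. Guessing the midpoint achieves one half.

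With few actions, many different messages must be told apart by their mixing probabilities alone. We let a mixed action encode a point $(s,b)$, and give the state with address $k$ a payoff governed by
\begin{equation}\label{Q}
Q(k)=2sk-b-k^2 .
\end{equation}
At $(s,b)=(l,l^2)$ this equals $-(k-l)^2$, so the response suits address $l$ only. The difficulty is that the sender designs his own information, and may blur the addresses to relax his constraints. The proof in the Appendix prevents this with a ladder of states. Once two consecutive states are revealed, their incentive constraints force the next state to be revealed as well.

Some lower limit on the number of actions is needed for hardness.

\begin{proposition}\label{p:three}
With three actions, some optimal scheme has at most 21 messages, and $W^*(\mu_0)$ is computable in polynomial time.
\end{proposition}

\begin{proof}
Take an optimal scheme. Messages with the same response can be merged. Responses with a given two-element support lie on a segment. If one lies strictly between the two extreme ones, the sender at that message is indifferent among the three, so it can be replaced by an extreme one. This leaves at most $3+6=9$ messages whose responses lack full support.

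Let $K$ be the set of $\alpha\in\Delta A$ with $u_S(\alpha,x_i)\le u_S(\alpha_i,x_i)$ at each of these messages. It is a polygon with at most 12 vertices, and it contains every response used. At the other messages the receiver is indifferent among all actions. Replace each response there by the vertex of $K$ that is best for the sender at that message, and merge. The scheme remains incentive compatible and optimal, and has at most 21 messages.

With 21 messages, the objective and the constraints depend on $(x_i)$ only through the 126 numbers $u_S(a,x_i)$ and $u_R(a,x_i)$. These range over a Minkowski sum of $n$ polytopes, one per state, each with at most 21 vertices. In fixed dimension such a sum, and hence its facets, can be computed in polynomial time \citep{GS}. For each of the boundedly many choices of supports, what remains is a polynomial program in a bounded number of variables. It is solved as in Theorem \ref{t:alg}.
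\end{proof}

\section{Canonical Cheap Talk}\label{s:canonical}

If the sender knows the state, \eqref{S} is replaced by the stronger requirement
\begin{equation}\tag{S$^c$}\label{Sc}
u_S(\alpha_i,\theta)\ge u_S(\alpha_j,\theta)\quad\text{for all $j$, whenever message $i$ contains $\theta$}.
\end{equation}
Let $W^c(\mu_0)$ be the highest payoff of a scheme satisfying \eqref{R} and \eqref{Sc}.

\begin{theorem}\label{t:can}
Among veto games with 29 actions and $\overline v(\mu_0)=0$, it is NP-hard to distinguish $W^c(\mu_0)=0$ from $W^c(\mu_0)\ge1$.
\end{theorem}

The proof, in the Appendix, again uses the addresses in \eqref{Q}. No ladder is needed, because an informed sender cannot blur them.

Bayesian persuasion is solvable in polynomial time and canonical cheap talk is NP-complete, whereas the model with a public experiment is $\ER$-complete. Thus the model with an intermediate degree of commitment is harder than both extremes, unless $\mathrm{NP}=\ER$.

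\section{Discussion}

Under full commitment the sender never needs more messages than there are actions. Proposition \ref{p:three} gives a weaker bound of this kind for three actions. In general there is none: in the games of Theorem \ref{t:er}, every equilibrium with positive payoff has a separate message for each state of an arbitrarily long ladder.

Three questions remain open. First, we do not know the smallest number of actions at which the problem becomes hard. Our results place it between 4 and 34. Second, Theorems \ref{t:alg} and \ref{t:eth} determine the exponent only up to a constant factor. Third, the games in Proposition \ref{p:irr} and Theorems \ref{t:eth}--\ref{t:can} use ties in the receiver's payoffs and exact incentive constraints. Our algorithms allow such ties, which \citet{LS} set aside for ease of exposition. But these lower bounds do not cover generic games or approximate equilibria.

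\appendix
\section*{Appendix}

Write $[N]=\{1,\dots,N\}$. We specify priors by positive weights and omit the normalization, which does not affect \eqref{R} or \eqref{S}. We specify the receiver's payoffs as linear functions of $x$, and write $x(T)=\sum_{\theta\in T}x(\theta)$.

\begin{proof}[\bf Proof of Theorem \ref{t:two}]
Correctness follows from Proposition \ref{p:fix}, since a distribution on the single belief $\mu_0$ pays at most $\overline v(\mu_0)$.

The upper envelope of the $m$ lines $u_R(a,\cdot)$ takes $O(m\log m)$ operations. The set of beliefs at which a given action is optimal is empty, a boundary belief, or the interval between two consecutive boundary beliefs. It can be found by binary search on the slopes of the envelope. Hence Step 1 takes $O(m\log m)$ operations, and $\sum_b|A_R(b)|\le2m$.

Let $T=1+\max u_S$. Consider the convex hull of the points $(u_S(a,\mu_0),u_S(a,b))$ for $a\in A_R(b)$. The finite part of the graph of $t\mapsto v_t(b)$, for $t\le T$, is the rising part of the upper boundary of this hull, continued horizontally to $T$. It is continuous and has at most $|A_R(b)|$ segments. So Step 2 takes $O(m\log m)$ operations and produces at most $2m$ segments.

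The upper envelope of $k$ line segments can be computed in $O(k\log k)$ operations \citep{He}, which covers Step 3. The function $\Lambda^-+\Lambda^+$ is piecewise affine where finite, is right-continuous with only upward jumps, and is negative for $t\ge T$. One pass through the pieces of the two envelopes therefore completes Step 4.

For the lower bound, an algebraic computation tree needs $\Omega(k\log k)$ operations to decide whether sets of reals $\{p_1,\dots,p_k\}$ and $\{q_1,\dots,q_k\}$ intersect \citep{BO}. After a common shift, all these numbers are positive. Take $\mu_0=1/2$ and actions $a_{-2k},\dots,a_{2k}$ with
\[
u_R(a_i,\mu)=2\beta_i\mu-\beta_i^2,\qquad \beta_i=\tfrac12+\tfrac{i}{4k+2}.
\]
Then $a_i$ is uniquely optimal at $\beta_i$, and only adjacent actions tie. Give the sender the constant payoffs $0$ from $a_0$, $p_l$ from $a_{-2l}$, and $q_l$ from $a_{2l}$. For odd $i$, give him $\mu$ if $i<0$ and $-\mu$ if $i>0$. Thus $\overline v(\mu_0)=0$.

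If $p_l=q_{l'}$, the beliefs $\beta_{-2l}$ and $\beta_{2l'}$ give an incentive compatible scheme with positive payoff. Conversely, suppose $W^*(\mu_0)>0$. By Lemma \ref{l:small}, some optimal scheme has two beliefs $\mu'<1/2<\mu''$, with responses $\alpha'$ and $\alpha''$. By \eqref{S}, the slope of $u_S(\alpha',\cdot)$ is at most that of $u_S(\alpha'',\cdot)$. The first slope is nonnegative and the second is nonpositive, so both vanish. Each response is then a single action with even index. By \eqref{S} their constant payoffs are equal, and they are positive. So the two sets intersect.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:eth}]
Suppose we are given nonnegative integers $\tau$ and $c_{pq}(v)$, for $p,q\in[d]$ and $v\in[N]$. A \emph{solution} is a choice of indices $v_{pq}$ with $\sum_{p,q}c_{pq}(v_{pq})=\tau$. Let $C=1+\sum_{p,q}\max_vc_{pq}(v)$. Throughout, $\sigma\in\{+1,-1\}$.

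We build a veto game with $6d+4$ states. States $o$, $\omega$, $b_q$, $z_p$ and $y^\sigma$ have weight 1. States $y^\sigma_p$ have weight $C$, states $g_q$ have weight $2Nd$, and states $h_q$ have weight $12N^2d$. Each live action $a$ has a \emph{home} $T_a\subseteq\Theta$:
\[
\begin{array}{l|l}
\text{action}&\text{home}\\\hline
a_o&\{o\}\\
a_q\ \ (q\in[d])&\{b_q\}\\
a^\sigma&\{y^\sigma,y_1^\sigma,\dots,y_d^\sigma\}\\
(p,q,v)&\{z_p,g_1,\dots,g_d,h_1,\dots,h_d\}\\
a_\omega&\omega\text{ and all states }g_q,\ h_q,\ y^\sigma_p
\end{array}
\]
One idle action gives the receiver 0. For each $q\in[d]$ and $l\in[2N]$, another gives her
\[
f_{q,l}(x)=2l\,x(g_q)-l^2\sum_p x(z_p)-x(h_q).
\]
The live action $a=(p,q,v)$ gives her $f_{q,2v}(x)-x(\Theta\setminus T_a)$. Every other live action gives her $-x(\Theta\setminus T_a)$. So a live action is a best response only if $x$ is supported in its home. In particular, $\overline v(\mu_0)=0$.

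For $a=(p,q,v)$, set
\[
\varphi_a(b_{q'})=\tfrac1d-\mathbf 1\{q'=q\},\quad
\varphi_a(y^\sigma)=\sigma d\,c_{pq}(v),\quad
\varphi_a(y^\sigma_p)=-\sigma,\quad
\varphi_a(\omega)=-2dC.
\]
For $a=a_1$, set $\varphi_a(y^\sigma)=-\sigma\tau$, $\varphi_a(y_p^\sigma)=\sigma$ for all $p$, and $\varphi_a(\omega)=-2dC$. All other values of $\varphi$ are zero. Note that every $\varphi_a$ vanishes on $T_a$.

\begin{claim}
If a solution exists, then $W^*(\mu_0)\ge1$.
\end{claim}

\begin{proof}
Let $s_p=\sum_qc_{pq}(v_{pq})$, and use the following messages.
\begin{itemize}
\item Reveal $o$ and each $b_q$, with responses $a_o$ and $a_q$.
\item For each $p$, pool mass 1 of $z_p$ with mass $2v_{pq}$ of $g_q$ and mass $4v_{pq}^2$ of $h_q$, for all $q$. The response $\alpha_p$ is uniform over the $d$ actions $(p,q,v_{pq})$.
\item For each $\sigma$, pool mass 1 of $y^\sigma$ with mass $s_p$ of $y^\sigma_p$, for all $p$. The response is $a^\sigma$.
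\item Pool everything left over, with response $a_\omega$.
\end{itemize}
The functions $f_{q,l}$ vanish at messages of the first and third kinds. They equal $-(l-2v_{pq})^2$ at the second kind, and are at most $8N^2d-8N^2d=0$ at the last message. Hence \eqref{R} holds.

At messages of the first two kinds, $\varphi_\alpha$ is zero for every response $\alpha$ used. At the third kind, $\alpha_p$ gives $\sigma s_p-\sigma s_p=0$, action $a_1$ gives $\sigma(\sum_ps_p-\tau)=0$, and the other responses give zero. At the last message, the states $y_p^\sigma$ contribute at most $2dC$ to $\varphi_{\alpha_p}$ and $\varphi_{a_1}$, which $\omega$ offsets. Lemma \ref{l:veto}(b) applies.
\end{proof}

\begin{claim}
If $W^*(\mu_0)>0$, then a solution exists.
\end{claim}

\begin{proof}
Take an optimal scheme. For each of the states $o$, $b_q$, $z_p$ and $y^\sigma$, select one message that contains it. By Lemma \ref{l:veto}(a), each selected response uses live actions. These are, respectively, $a_o$, $a_q$, actions of the form $(p,\cdot,\cdot)$, and $a^\sigma$. The message is supported in their home, so it pays the sender $\rho$ per unit of mass.

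Let $\rho_o$ be the value of $\rho$ at the message for $o$. Since $\varphi_a(o)=0$ for all $a$, \eqref{S} gives $\rho_o\ge\rho$ for every response. Since $\varphi_{a_o}=0$, it gives $\rho\ge\rho_o$ at every selected message. So all selected responses have the same $\rho$, and between selected messages \eqref{S} reads $\varphi_{\alpha_j}(x_i)\le0$.

Let $(x,\alpha)$ be the message selected for $z_p$. The constraint at $b_q$ says that, conditional on a live action, $\alpha$ gives probability at least $1/d$ to the actions $(p,q,\cdot)$. This holds for every $q$, so each such probability equals $1/d$. Since $x(z_p)>0$, the expression $f_{q,l}(x)$ is strictly concave in $l$. If $(p,q,v)$ and $(p,q,v')$ were both best responses with $v\ne v'$, the idle action with $l=v+v'$ would beat them. Hence $\alpha$ uses exactly one action $(p,q,v_{pq})$ for each $q$. Put $s_p=\sum_qc_{pq}(v_{pq})$.

Scale the message selected for $y^\sigma$ so that $y^\sigma$ has mass 1, and let $w_p$ be the mass of $y_p^\sigma$. Its constraints against the messages for $z_p$ and $b_1$ are
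\[
\sigma(s_p-w_p)\le0\ \ \text{for all }p,\qquad \sigma\Bigl(\sum_pw_p-\tau\Bigr)\le0 .
\]
Adding them gives $\sigma(\sum_ps_p-\tau)\le0$. This holds for both signs, so $\sum_ps_p=\tau$.
\end{proof}

By the sparsification lemma \citep{IPZ}, ETH excludes time $2^{\delta'(k+k')}$ for 3-SAT with $k$ variables and $k'$ clauses, for some $\delta'>0$. The textbook reduction to \textsc{Subset Sum} produces $2(k+k')$ integers with $k+k'$ decimal digits \citep[Section 34.5.5]{CLRS}. So there is $\delta>0$ such that \textsc{Subset Sum} with $r$ integers of at most $2r$ bits cannot be decided in time $O(2^{\delta r})$.

Given $n$, put $d=\lfloor(n-4)/6\rfloor$, and take $n$ large enough that $d\ge1$ and $2/d^2\le\delta$. Then $n\le15d$. Divide the $r$ integers into $d^2$ groups of size at most $\lceil r/d^2\rceil$. Let $c_{pq}(\cdot)$ list the subset sums of group $(p,q)$, with repetitions so that $N=2^{\lceil r/d^2\rceil}$. Build the game above, and split one state into identical copies to reach exactly $n$ states. Splitting changes neither $W^*$ nor $\overline v$.

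For fixed $n$, the construction time and the length $L$ are $Nr^{O(1)}=O(2^{2r/d^2})$. An algorithm with running time $O(L^{\gamma n^2})$ and $\gamma=\delta/450$ would therefore decide \textsc{Subset Sum} in time $O(2^{\delta r})$, a contradiction.
\end{proof}

The last two proofs share a device. A \emph{family} with parameter polytope $\Pi$ has one live action for each vertex of $\Pi$. Its actions have the same receiver payoffs, and $\varphi$ is affine in the parameter. A mixture within the family thus acts like its mean parameter, and every point of $\Pi$ is the mean of some mixture. Let $\Pi_M$ be the triangle of points $(s,b)$ with vertices $(0,0)$, $(M,0)$ and $(M,M^2)$. It contains $(l,l^2)$ for $0\le l\le M$. The function $Q$ is as in \eqref{Q}.

\begin{proof}[\bf Proof of Theorem \ref{t:er}]
For membership in $\ER$, use $n$ messages as in Lemma \ref{l:small}, and write \eqref{R} as $\alpha_i(a)[u_R(a,x_i)-u_R(a',x_i)]\ge0$ for all $i,a,a'$. Both questions then ask whether a polynomial system of polynomial size has a real solution.

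For hardness we use the theorem of \citet{AAM} that the following problem is $\ER$-complete. Given equations of the forms $\xi_p=1$, $\xi_p+\xi_q=\xi_r$ and $\xi_p\xi_q=1$, decide whether they have a solution with every variable in $[1/2,2]$.

\medskip
\noindent\textbf{\emph{Tests.}} Make three copies $\xi^1_p,\xi^2_p,\xi^3_p$ of each variable. Rewrite the system with equations of the types in the left column below, equating all copies of each variable.
\[
\begin{array}{l|ccc}
\text{equation}&c=1&c=2&c=3\\\hline
\xi^1_p=1&\xi^1_p-1&0&0\\
\xi^1_p=\xi^2_p&\xi^1_p-w_1&w_1-\xi^2_p&0\\
\xi^1_p=\xi^3_p&\xi^1_p-w_1&0&w_1-\xi^3_p\\
\xi^1_p+\xi^2_q=\xi^3_r&\xi^1_p-w_1&\xi^2_q-w_2&w_1+w_2-\xi^3_r\\
\xi^1_p\,\xi^2_q=1&\xi^1_p-w_1&w_1\xi^2_q-1&0
\end{array}
\]
Each equation yields two \emph{tests}: the three expressions in its row, and their negatives. A test \emph{passes} if some $w\in\R_+^2$ makes its three expressions nonpositive. If both tests pass, the equation holds. If the equation holds, both tests pass with some $w\in[0,2]^2$.

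Expression $c$ of test $t$ involves at most one variable $\xi^c_{p(t,c)}$. If it involves none, set $p(t,c)=1$. As a function of that variable, it has the form
\[
F_{t,c}(w,\xi)=F^0_{t,c}(\xi)+w_1F^1_{t,c}(\xi)+w_2F^2_{t,c}(\xi),
\]
where each $F^r_{t,c}$ is affine and has absolute value at most 2 on $[1/2,2]$. Let $N$ bound the numbers of original variables and of tests, and put $M=2N+1$.

\medskip
\noindent\textbf{\emph{The game.}} There are four kinds of state:
\begin{itemize}
\item ladder states $k\in[M]$, of weight $(2M)^{-k}$;
\item a variable state $(p,c)$ of weight 1 for each $\xi_p^c$;
\item test states $(t,0),(t,1),(t,2)$, of weights $1,2,2$, for each test $t$;
\item a state $\omega$ of weight 1.
\end{itemize}
A single idle action gives the receiver 0. A live action gives her 0 on its home and $-1$ elsewhere. So it is a best response exactly when $x$ is supported in its home, and $\overline v(\mu_0)=0$. The live actions are as follows.
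\[
\begin{array}{l|l|l}
\text{action or family}&\text{parameters}&\text{home}\\\hline
a_1,\ a_2&\text{none}&\{1\},\ \{2\}\\
a_\omega&\text{none}&\omega\text{ and all }(t,1),(t,2)\\
H_e\ \ (e=0,1,2)&(s,b)\in\Pi_M&\text{ladder states }k\ge3,\ k\equiv e \ (\mathrm{mod}\ 3)\\
V_c\ \ (c=1,2,3)&(s,b,\xi)\in\Pi_M\times[1/2,2]&\text{all }(p,c)\\
X&(s,b)\in\Pi_M&\text{all test states}
\end{array}
\]
There are $1+3+9+18+3=34$ actions. The values of $\varphi$ are zero except for the following.
\begin{itemize}
\item In ladder state $k$, family $H_e$ gives $Q(k)$, $Q(k+1)$ or $Q(k+3)$ according as $e-k\equiv0$, $1$ or $2$ modulo 3. Families $V_c$ and $X$ give $Q(k)$.
\item In variable state $(p,c)$, family $V_c$ gives $Q(2p)$.
\item In test state $(t,r)$, family $X$ gives $Q(2t)$, and family $V_c$ gives $Q(2p(t,c))+F^r_{t,c}(\xi)$.
\item In state $\omega$, each family $V_c$ gives $-8N$.
\end{itemize}
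The game has polynomial size.

\begin{claim}
If the equations have a solution, then $W^*(\mu_0)\ge1$.
\end{claim}

\begin{proof}
Use the following messages.
\begin{itemize}
\item Reveal each ladder state $k$. The response is $a_k$ if $k\le2$. Otherwise it is the family $H_e$ with $e\equiv k$, at $(k,k^2)$.
\item Reveal each $(p,c)$, with response $V_c$ at $(2p,4p^2,\xi_p^c)$.
\item For each test $t$, take a passing $w\in[0,2]^2$ and pool its states with masses $(1,w_1,w_2)$. The response is $X$ at $(2t,4t^2)$.
\item Pool everything left over, with response $a_\omega$.
\end{itemize}
Condition \eqref{R} holds, and each response has $\varphi=0$ at its own message. Every $Q$ in use is nonpositive. So it remains to consider a response from $V_c$ at a test message or at the last message.

At the message for test $t$, the response to $(p(t,c),c)$ gives $F_{t,c}(w,\xi^c_{p(t,c)})\le0$. The response to any other $(p,c)$ gives at most $-4+2<0$ per unit of mass. The last message has mass at most $4N$ on test states. These contribute at most $8N$, which $\omega$ offsets. Lemma \ref{l:veto}(b) applies.
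\end{proof}

For the converse, fix an incentive compatible scheme with positive payoff. By Lemma \ref{l:veto}(a), every response uses a live action, so every message is supported in a home. A message containing state 1 therefore reveals it, and its response pays a constant $\overline U>0$ in all states. By \eqref{S}, every message pays at least $\overline U$ per unit of mass.

Call a ladder state $k$ \emph{pinned} if some message reveals it and pays exactly $\overline U$ per unit of mass. In that case \eqref{S} gives $u_S(\alpha_j,k)\le\overline U$ for all $j$. State 1 is pinned. So is state 2: its message pays a constant that is at least $\overline U$, and at most $\overline U$ because state 1 is pinned.

If the live part of $\alpha_j$ lies in one family, evaluate $Q$ at its mean parameter and define
\[
q_j(k)=\rho(\alpha_j)\bigl(1+\varepsilon Q(k)\bigr)-\overline U\qquad(k\in\R).
\]
This function is strictly concave.

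\begin{claim}\label{c:ladder}
Every ladder state is pinned.
\end{claim}

\begin{proof}
Let $k\ge3$, and suppose states $1,\dots,k-1$ are pinned. The weight of $k$ exceeds $M$ times the total weight of the later ladder states. Hence some message $j$ has
\begin{equation}\label{heavy}
x_j(k)>M\sum_{l>k}x_j(l).
\end{equation}
Its live actions lie in the family $H_e$ with $e\equiv k$, and it contains only ladder states $l\ge3$ with $l\equiv k$. Write $x=x_j$ and $q=q_j$. Since the message pays at least $\overline U$ per unit of mass, $\sum_lx(l)q(l)\ge0$.

Let $3\le l\le k$ with $l\equiv k$. The pinned state $l-1$ evaluates $H_e$ at address $l$, and the pinned state $l-2$ evaluates it at address $l+1$. Therefore
\begin{equation}\label{caps}
q(l)\le0\quad\text{and}\quad q(l+1)\le0 .
\end{equation}
For $k+3\le l\le M$, strict concavity gives
\[
0\ge q(k+1)>\frac{(l-k-1)q(k)+q(l)}{l-k}.
\]
Since $q(k)\le0$, it follows that $q(l)<-Mq(k)$. Consequently
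\[
0\le\sum_lx(l)q(l)\le\sum_{l<k}x(l)q(l)+\Bigl(x(k)-M\sum_{l>k}x(l)\Bigr)q(k)\le0,
\]
where the last step uses \eqref{heavy} and \eqref{caps}. The middle inequality would be strict if the message contained a later state. So it contains none, $q(k)=0$, and $q(l)=0$ for every earlier state $l$ that it contains. For such an $l$, strict concavity and $l<l+1<k$ would give $q(l+1)>0$, contrary to \eqref{caps}. Thus the message reveals $k$ and pays $\overline U$.
\end{proof}

\begin{claim}
The equations have a solution.
\end{claim}

\begin{proof}
By Claim \ref{c:ladder}, every response $\alpha_j$ whose live part lies in some $V_c$ or in $X$ has $q_j(k)\le0$ for all $k\in[M]$.

For each $(p,c)$, select a message $j$ that contains it. Its live part lies in $V_c$, and $\sum_{p'}x_j(p',c)q_j(2p')\ge0$. No term is positive, so $q_j(2p)=0$. Define $\xi_p^c\in[1/2,2]$ to be the mean of the parameter $\xi$ in this response.

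Now take a test $t$ and a message $i$ containing $(t,0)$. Its live part lies in $X$. As before, $q_i(2t')=0$ for every test $t'$ that has a state in this message. If there were two such tests, strict concavity would make $q_i$ positive at an integer between their addresses. So the message has masses proportional to some $(1,w_1,w_2)$ on the states of test $t$, contains nothing else, and pays $\overline U$ per unit of mass.

For each $c$, put $p=p(t,c)$ and let $j$ be the message selected for $(p,c)$. Condition \eqref{S} for $i$ against $j$ says
\[
(1+w_1+w_2)\,q_j(2p)+\rho(\alpha_j)\,\varepsilon\,F_{t,c}(w,\xi_p^c)\le0 .
\]
The first term is zero, so $F_{t,c}(w,\xi_p^c)\le0$. Every test passes, and all equations hold.
\end{proof}

Thus $W^*(\mu_0)\ge1$ if the equations have a solution, and $W^*(\mu_0)=0$ otherwise.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:can}]
We reduce from \textsc{Partition}, which is NP-complete \citep{Ka}. Given rationals $c_1,\dots,c_N\ge0$, it asks for signs $\sigma_k\in\{+1,-1\}$ with $\sum_k\sigma_kc_k=0$. By scaling and adding zeros, assume that $\sum_kc_k\le1/2$ and that $N\ge4$ is even.

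The states are $o$, $e_0,\dots,e_{N+1}$ and $z_1,\dots,z_N$, of weight 1; $y_1,\dots,y_N$, of weight 2; and $f$, of weight $N$. Put $y_0=y_N$. For a vector $x$ and a parity $\pi\in\{0,1\}$, let $Z_\pi$ and $Y_\pi$ be the total masses of the $z_k$ and of the $y_k$ with $k\equiv\pi$ modulo 2. Let $Z=Z_0+Z_1$, let $G$ be the total mass of $o$ and the $e_k$, and let $h=x(f)-Z-NG$.

Four idle actions give the receiver $0$, $Z-Y_0$, $Z-Y_1$ and $h$. A live action $a_o$, with $\varphi=0$, gives her $-(Z+Y_0+Y_1)$. For each parity $\pi$ and sign $\sigma$ there is a family $D_{\pi,\sigma}$ with parameters $(s,b,\xi)\in\Pi_N\times[0,1]$. It gives her
\[
-x(f)-G-Z_{1-\pi}\quad\text{if }\sigma=-1,\qquad h/2-G-Z_{1-\pi}\quad\text{if }\sigma=+1 .
\]
There are $4+1+24=29$ actions. Comparison with the idle actions shows that $a_o$ is a best response only if $Z=0$. It also shows that $D_{\pi,\sigma}$ is a best response only if
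\begin{equation}\label{br}
G=Z_{1-\pi}=0,\qquad Y_0,Y_1\ge Z,\qquad
x(f)=\begin{cases}0&\text{if }\sigma=-1,\\ Z&\text{if }\sigma=+1.\end{cases}
\end{equation}
In particular, $\overline v(\mu_0)=0$. In the family $D_{\pi,\sigma}$, set $\varphi(o)=\varphi(f)=0$, $\varphi(e_k)=2Q(k)$ and $\varphi(z_k)=Q(k)$. For $k\in[N]$ with $k\equiv\pi$, set
\[
\varphi(y_{k-1})=Q(k)+\xi,\qquad\varphi(y_k)=Q(k)+\xi+\sigma c_k .
\]
This defines $\varphi$ exactly once on every state.

\begin{claim}
If a partition exists, then $W^c(\mu_0)\ge1$.
\end{claim}

\begin{proof}
Let $S_k=1/2+\sum_{l\le k}\sigma_lc_l\in[0,1]$, so that $S_0=S_N$. Message $k\in[N]$ pools unit masses of $z_k$, $y_{k-1}$ and $y_k$, together with a unit mass of $f$ if $\sigma_k=+1$. Its response is $D_{\pi,\sigma_k}$ with $\pi\equiv k$, at $(k,k^2,S_{k-1})$. A final message pools the rest, with response $a_o$. At each message the prescribed response gives the receiver 0 and no action gives her more, so \eqref{R} holds.

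States $o$, $f$, $e_k$ and $z_k$ get $\varphi=0$ from the messages that contain them, and at most 0 from the others. State $y_k$ gets $S_k\ge0$ from both messages that contain it. It gets 0 from $a_o$, and at most $-4+3/2$ from any other message. So \eqref{Sc} holds, and the payoff is at least 1.
\end{proof}

\begin{claim}
If $W^c(\mu_0)>0$, then a partition exists.
\end{claim}

\begin{proof}
Take a scheme with positive payoff that satisfies \eqref{R} and \eqref{Sc}. It also satisfies \eqref{S}, so Lemma \ref{l:veto}(a) applies. Put $U(\theta)=\max_ju_S(\alpha_j,\theta)$ and $\overline U=U(o)=\max_j\rho(\alpha_j)>0$. By \eqref{br}, a message containing $o$ or some $e_k$ has live part $a_o$, and so pays the constant $\rho$ in all states. Hence $U(\theta)\ge\overline U$ for all $\theta$, and $U(e_k)=\overline U$.

Fix $k\in[N]$ and a message containing $z_k$. By \eqref{br}, its live part lies in a single family $D_{\pi,\sigma_k}$ with $\pi\equiv k$, and it contains states $y_l$ of both parities. Let $\rho$, $Q$ and $\xi$ refer to its response. The constraints of $o$, $e_k$ and $z_k$ give
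\[
\rho\le\overline U,\qquad\rho\bigl(1+2\varepsilon Q(k)\bigr)\le\overline U\le\rho\bigl(1+\varepsilon Q(k)\bigr).
\]
These force $Q(k)=0$ and $\rho=\overline U$. The constraints of $e_{k-1}$ and $e_{k+1}$ then give $Q(k\pm1)\le0$. So $Q(k+r)=\lambda r-r^2$ with $|\lambda|\le1$, which is at most $-2$ when $|r|\ge2$.

Every $y_l$ other than $y_{k-1}$ and $y_k$ thus has $\varphi\le-2+3/2<0$ under this response. It would get less than $\overline U$, so the message does not contain it. The message therefore contains both $y_{k-1}$ and $y_k$, and \eqref{Sc} gives
\[
U(y_k)-U(y_{k-1})=\overline U\varepsilon\,\sigma_kc_k .
\]
Summing over $k$ and using $y_0=y_N$ yields $\sum_k\sigma_kc_k=0$.
\end{proof}

The two claims prove the theorem.
\end{proof}

\end{document}
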